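\documentclass[prl,aps,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Weak localization in a disordered quantum wire beyond the
linear-spectrum approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak-localization correction to the conductivity of weakly
interacting spinless electrons in a single-channel wire, beyond logarithmic
accuracy and for any ratio of the temperature to the Fermi energy. This
requires summing interference loops with arbitrarily many impurities. The
logarithm known from the Luttinger model passes through a maximum as the
temperature rises and is then removed by the band curvature. The correction
itself survives. In a degenerate wire it tends to $-c\,e^2v_F/\pi^2\alpha^2T$,
where $\alpha$ is the interaction constant and $c\simeq0.31$. This value
depends neither on the disorder nor on the curvature.
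\end{abstract}

\maketitle

Experiments on quantum wires can resolve effects caused by the curvature of
the electron spectrum, such as the unequal relaxation of hot electrons and
holes \cite{barak}. For clean wires, such effects are described by a
well-developed extension \cite{imambekov} of the Luttinger liquid (LL) theory
\cite{giamarchi}. The theory of quantum interference in disordered interacting
wires, however, still rests on a linearized spectrum.

Without interaction, all states in a single-channel wire are localized
\cite{berezinskii}. Interaction restores conduction by dephasing, and at high
temperature $T$ interference gives only a weak-localization (WL) correction
$\sigma^{\rm wl}$ to the Drude conductivity $\sigma^{\rm D}$. Gornyi, Mirlin,
and Polyakov \cite{gmp05,gmp07} found this correction for a spinless LL with
interaction constant $\alpha\ll1$ and transport time $\tau$. We write it as
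($\hbar=1$)
\begin{equation}
\sigma^{\rm wl}=-\frac{e^2v_F}{4\pi^2\alpha^2T}\,{\cal L}\,.
\label{def}
\end{equation}
For $T\gg T_1=1/\alpha^2\tau$ they obtained, from loops with three impurities
and to logarithmic accuracy,
\begin{equation}
{\cal L}\simeq\ln\frac{\tau}{\tau_\phi}\,,\qquad
\frac{1}{\tau_\phi}=\alpha\left(\frac{\pi T}{\tau}\right)^{1/2}.
\label{gmp}
\end{equation}
The calculation was later extended to electrons with spin \cite{yashenkin} and
to ladders \cite{schneider}.

Here we determine $\sigma^{\rm wl}$ for a parabolic band at all $T\gg T_1$.
Reference~\cite{gmp05} estimated that curvature adds a dephasing rate
$1/\tau_c\sim\alpha^2T^2/\epsilon_F$, where $\epsilon_F$ is the Fermi energy.
This rate reaches $1/\tau$ and $1/\tau_\phi$, respectively, at
\begin{equation}
T_2=(T_1\epsilon_F)^{1/2},\qquad T_3=(T_1\epsilon_F^2)^{1/3}.
\label{scales}
\end{equation}
One might therefore expect Eq.~(\ref{gmp}) to hold up to $T_3$ and then give
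way to $\sigma^{\rm wl}/\sigma^{\rm D}\sim-(\tau_c/\tau)^2\propto T^{-4}$. We
find instead that Eq.~(\ref{gmp}) fails already above $T_2$, while above $T_3$
the correction falls only as $1/T$. The factor ${\cal L}$ never exceeds
$\frac14\ln(\alpha^2\epsilon_F\tau)+O(1)$, so its nonlogarithmic part matters
in practice. That part involves any number of impurities, and we calculate it
as well.

We consider spinless electrons with energy $\epsilon=k^2/2m$ in a weak
Gaussian random potential. An electron has momentum $\mu k$, with $k>0$ and
$\mu=\pm$. Its speed is $v=k/m$ and its backscattering rate is
$\gamma=1/2\tau$, where $\tau$ includes the elastic renormalization by
interaction \cite{giamarchi}. The interaction is short ranged, with a smooth
even Fourier transform $V(q)$. In a clean wire, two colliding electrons keep
or exchange their momenta. For a momentum difference $q$ they acquire the
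phase
\begin{equation}
\chi(q)=m\,[V(0)-V(q)]/q\,,
\end{equation}
which is odd, bounded, and small. The LL coupling is $\alpha=\chi(2k_F)/\pi$.

Dephasing is due to thermal fluctuations of the Hartree-Fock energy of the
electron,
\begin{equation}
U_\mu=\sum_{\nu=\pm}\int_0^\infty\!\frac{dp}{2\pi}\,
[V(0)-V(\mu k-\nu p)]\,\delta n_{\nu p}(x,t)\,.
\label{field}
\end{equation}
We call the electrons of momentum $\nu p$ its partners. They have speed
$w=p/m$ and backscattering rate $\gamma_p$. For $t>0$ their occupation numbers
are correlated as
\begin{multline}
\langle\delta n_{\nu p}(x,t)\,\delta n_{\nu'p'}(0,0)\rangle\\
=2\pi\delta(p-p')f_p(1-f_p)P_{\nu\nu'}(x,t)\,.
\label{noise}
\end{multline}
Here $f$ is the Fermi function, and $P$ is the propagator of a classical
particle that moves with speed $w$ and reverses its direction at rate
$\gamma_p$.

We treat $U_\mu$ as a classical Gaussian field. This is the scheme of
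Refs.~\cite{aak,gmp05}, except that we keep the dependence of $w$ on $p$. It
is controlled in the limit $\alpha\to0$ at fixed $T/T_1$ and $T/\epsilon_F$,
which we take first. The energy transfers that matter will turn out to be at
most of order $\alpha^2T$. Hence the field is classical, recoil is negligible,
and $k$ can be held fixed. Each partner contributes a phase $O(\alpha)$, so
higher cumulants vanish, as does the screening of the field. Almost all
partners differ in energy from the electron by much more than $\alpha^2T$ and
scatter off independent Fourier components of the disorder. Finally,
collisions with large energy transfer are slow compared with $1/\tau$. They
need either an impurity, with rate $\sim\alpha^2/\tau$, or a third electron,
with rate $O(\alpha^4)$ \cite{threebody}.

The Kubo formula then becomes a sum over pairs of zigzag paths $x_1(t)$,
$x_2(t)$ with common end points and end directions. Disorder averaging pairs
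up reflections at equal positions. An impurity line gives a factor
$\gamma\,dx/v$ if it joins the two paths, and $-\gamma\,dx/v$ if it joins two
reflections of one path. The Born self-energy gives $e^{-\gamma t}$, and the
average over $U_\mu$ gives $e^{-S}$, where $S$ is half the variance of the
phase difference. Coinciding paths have $S=0$ and reproduce the Boltzmann
equation. The other irreducible diagrams shift the backscattering rate by
$\delta\gamma$, so that to first order
\begin{equation}
\sigma^{\rm D}+\sigma^{\rm wl}=\frac{e^2}{2\pi}\int_0^\infty\!d\epsilon\,
(-f')\,\frac{v}{\gamma}\left(1-\frac{\delta\gamma}{\gamma}\right).
\label{kubo}
\end{equation}

We first find $S$ for an arbitrary pair of paths. The idea is to count
crossings with classical trajectories, as in Refs.~\cite{gmp05,sachdev}, and
to move the phases to the backscattering vertices, as in Ref.~\cite{gmp07}. By
Eqs.~(\ref{field}) and (\ref{noise}),
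\begin{equation}
S=\int_0^\infty\!\frac{dp}{2\pi}\,f_p(1-f_p)\,
\langle(\Phi_1-\Phi_2)^2\rangle\,.
\label{S0}
\end{equation}
The brackets now denote an average over the zigzag trajectory $X(t)$ of one
partner, integrated over its initial position with unit density. The phase
that this partner gives to path $i$ is
\begin{align}
\Phi_i&=\int\!dt\,[V(0)-V(\mu_ik-\nu p)]\,\delta(x_i-X)\nonumber\\
&=\int\chi(\mu_ik-\nu p)\,dh_i\,,\quad h_i=\theta(x_i-X)\,.
\end{align}
Since $\chi$ is odd, $\chi(\mu k-\nu p)=(\mu A-\nu B)/2$, where
\begin{align}
A&=\chi(p+k)-\chi(p-k)\,,\nonumber\\
B&=\chi(p+k)+\chi(p-k)\,.
\end{align}
We integrate by parts. The boundary terms cancel between the two paths, and
\begin{gather}
\Phi_1-\Phi_2=AN_A+BN_B\,,\label{AB}\\
N_A=-\tfrac12\!\int\!(h_1d\mu_1-h_2d\mu_2),\quad
N_B=\tfrac12\!\int\!(h_1-h_2)\,d\nu.\nonumber
\end{gather}
The integer $N_A$ counts, with signs, the reflections of the two paths that
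lie to the right of the partner. The integer $N_B$ counts the reversals of the
partner that occur between the paths. For $w=v$, every crossing has
$\mu=-\nu$, so $N_A=N_B$. For $T\ll\epsilon_F$ we may set $A=B=\pi\alpha$, and
we define
\begin{equation}
\Gamma=\frac{\pi\alpha^2T}{2}\,,\quad
\eta=\frac{\overline{|w-v|}}{v}
=\frac{T}{\epsilon_F}\ln\Big(2\cosh\frac{\xi}{2T}\Big).
\end{equation}
Here $\xi=\epsilon-\epsilon_F$, and the bar denotes an average over the
partner's energy with weight $-f'$. Note that $\tau_\phi^{-2}=4\Gamma\gamma$.

Two families of diagrams contribute at leading order in $\gamma/\Gamma$. The
first consists of the three-impurity loops of Ref.~\cite{gmp05}. Two waves
leave the middle impurity and visit the outer ones, at distances $vt_a$ and
$vt_b$, in opposite order. They meet again after the time $t=2(t_a+t_b)$.
Either path may go to the right first, so
\begin{equation}
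\frac{\delta\gamma}{\gamma}=2\gamma^2\int_0^\infty\!dt_a\int_0^\infty\!dt_b\,
e^{-\gamma t-S}.
\label{three}
\end{equation}
For $T\ll\epsilon_F$ we call a loop compact if $\gamma t\ll1$ and
$\eta t\ll t_a,t_b$. A partner that reverses inside such a loop, whose area is
$4vt_at_b$, has $N_A=N_B=\pm1$. A partner that does not reverse has $N_B=0$.
It has $N_A=\pm1$ if it overtakes, or is overtaken by, one of the waves. The
segments parallel to its motion have total duration $t$, so this event has
weight $|w-v|t$. Equation (\ref{S0}) gives
\begin{equation}
S=16\Gamma\gamma\,t_at_b+\Gamma\eta\,t\,.
\label{compact}
\end{equation}
The first term is the action of Ref.~\cite{gmp05}. The second confirms the
estimate made there and fixes $1/\tau_c=\Gamma\eta$. For
$T\gtrsim\epsilon_F$, where $\eta\sim1$, loops with $t_a\sim t_b$ contribute
only $O(\gamma^2/\Gamma^2)$. In that regime $\Gamma$ stands for the typical
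value of the rates (\ref{rates}) below.

The second family consists of thin loops, in which one wave follows the other
with a small time lag $s$. For these, $S$ vanishes as $s\to0$ however long the
loop is, because a partner that crosses both paths gives them the same phase.
Thin loops are therefore not cut off at $t\sim\tau_c$. They last for a time of
order $\tau$ and may contain any number of reflections.

The lag is created by two impurities a distance $vs/2$ apart. If their
reflection amplitudes are $r_1$ and $r_2$, the pair reflects with amplitude
$r_1+r_2e^{i\epsilon s}$ and transmits with amplitude
$1-r_1^*r_2e^{i\epsilon s}$. Terms already included in the self-energy are
omitted. The interference term in the probability of scattering from $\mu$ to
$\mu'$ is thus $-\mu\mu'r_1^*r_2e^{i\epsilon s}+{\rm c.c.}$ It survives
averaging only if the electron returns to the same pair, where the conjugate
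term removes the lag.

Pairs are met at the weighted rate $v(\gamma/v)^2\,d(vs/2)=\gamma^2ds/2$.
There are two signs of the lag and two directions of departure. The factors
$-\mu\mu'$ from the two visits give the sign $(-1)^{n-1}$ to a return after
$n$ reflections. Hence
\begin{equation}
\frac{\delta\gamma}{\gamma}=2\gamma\int\!ds\,W(s)\,,
\label{thin}
\end{equation}
\begin{equation}
W=\sum_{n\ge1}(-1)^{n-1}\gamma^n\!\int\!\prod_{j=0}^n dt_j\,
\delta\Big(\sum_j(-1)^jt_j\Big)e^{-\gamma t-S}.
\label{series}
\end{equation}
Here $t_j>0$ are the durations of the free flights and $t=\sum_jt_j$. The term
$n=1$ coincides with the regions $t_a\ll t_b$ and $t_b\ll t_a$ of
Eq.~(\ref{three}).

Close pairs also produce the three-impurity ``memory effect'' found for
electrons with spin in Ref.~\cite{yashenkin}. There the pair size is $v/T$ and
the relative correction is of order $1/T\tau$. In our problem the pair size is
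$v/\Gamma$, and the correction is larger by a factor $\alpha^{-2}$.

We will see that $S$ is a sum $\sum_jS_1(t_j)$ over the flights, up to a
constant. For such an action we write the $\delta$ function in
Eq.~(\ref{series}) as a Fourier integral. Successive flights then give
alternating factors $G$ and $G^*$, where
\begin{equation}
G(q)=\gamma\int_0^\infty\!dt\,e^{-\gamma t(1-iq)-S_1(t)}.
\label{G}
\end{equation}
The series $|G|^2-|G|^2G+|G|^4-\ldots$ is geometric, and
\begin{equation}
W=\int\!\frac{dq}{2\pi}\,\frac{|G|^2\,(1-{\rm Re}\,G)}{1-|G|^2}\,.
\label{W}
\end{equation}
As a check, set $S=0$, which gives $W=1/2$. Keeping only the pairs that lie
within a coherent segment of length $L\ll v/\gamma$, we get
$\delta\gamma/\gamma=\gamma L/v$. This agrees with the expansion of Landauer's
mean resistance $(e^{2\gamma L/v}-1)/2$ \cite{landauer}.

The remaining diagrams are estimated by power counting. The paths can differ
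freely only within impurity clusters of size at most
$v\tau_\phi\sim v(\Gamma\gamma)^{-1/2}$, since otherwise the $N_B$ term makes
$S$ large. Elsewhere they must form thin stretches. A diagram confined to one
cluster of $N$ impurities has $N-1$ free spacings and contributes at most
$(\gamma\tau_\phi)^{N-1}$ to $\delta\gamma/\gamma$. Distinct paths of equal
length require $N\ge3$, and we have kept $N=3$. In an extended diagram, a
cluster of $N$ impurities that creates a lag in the interval $ds$ has weight
at most of order $\gamma\,ds\,(\gamma\tau_\phi)^{N-2}$. We have kept one
cluster with $N=2$. Each further cluster costs a factor
$\gamma s\lesssim\gamma\tau_\phi$. Diffusion poles do not offset these
factors. A cluster conserves particle number and couples only to the
difference between the right- and left-mover populations, which is why the
pole at $G=1$ cancels in Eq.~(\ref{W}). The omitted terms are thus smaller
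than those retained by $\tau_\phi/\tau$, up to logarithms.

We now evaluate the action of a thin loop. For $w\ne v$ and to first order in
$s$, three kinds of events contribute to Eq.~(\ref{AB}).

(a) At each of the $n$ reflections, the two waves turn at the same point at
times differing by $s$. A partner that passes this point in between has
$N_A=\pm1$. The weight is $ws$ per reflection.

(b) Each of the two visits to the pair contains two vertices separated by
$s/2$ in time and by $vs/2$ in space. They enter $N_A$ with opposite signs. A
partner passes between them with weight $|v\pm w|s/2$, depending on its
direction. The average is $\max(v,w)\,s/2$ per visit.

(c) A partner that reverses between the paths has $N_B=\pm1$. The area between
the paths is $vst$, so the weight is $\gamma_pvst$.

The weight for one partner to take part in two of these events is of higher
order in $s$. We show below that it is negligible for $T\gg T_2$. Therefore
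\begin{equation}
S=s\,(\Gamma_0+n\Gamma_1+\gamma t\,\Gamma_2)\,,
\label{markov}
\end{equation}
\begin{equation}
\begin{pmatrix}\Gamma_0\\ \Gamma_1\\ \Gamma_2\end{pmatrix}
=\int_0^\infty\!\frac{dp}{2\pi}\,f_p(1-f_p)
\begin{pmatrix}A^2\max(v,w)\\ A^2w\\ B^2v\,\gamma_p/\gamma\end{pmatrix}.
\label{rates}
\end{equation}
This is a sum over flights with $S_1=s(\Gamma_1+\gamma t\Gamma_2)$, plus the
constant $s(\Gamma_0-\Gamma_1)$. Thus $G=g/(\lambda-iq)$, where
$g=e^{-\Gamma_1s}$ and $\lambda=1+\Gamma_2s$. With $b^2=\lambda^2-g^2$, the
integral (\ref{W}) is
\[
\int\!\frac{dq}{2\pi}\left[\frac{g\lambda}{q^2+\lambda^2}
-\frac{g(\lambda-g)}{q^2+b^2}\right]
=\frac g2\left(1-\frac{\lambda-g}{b}\right).
\]
For $T\gg T_3$ the compact loops are negligible, because
$(\gamma\tau_c)^2\ll\gamma/\Gamma$. Equations (\ref{kubo}) and (\ref{thin})
then give, for any $T/\epsilon_F$,
\begin{multline}
\sigma^{\rm wl}=-\frac{e^2}{2\pi}\int_0^\infty\!d\epsilon\,(-f')\,v
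\int_0^\infty\!ds\,e^{-\Gamma_0s}\\
\times\left[1-\left(\frac{1+\Gamma_2s-e^{-\Gamma_1s}}
{1+\Gamma_2s+e^{-\Gamma_1s}}\right)^{1/2}\right].
\label{main1}
\end{multline}
The correction is negative and scales as $V^{-2}$. The strength of the
disorder has dropped out.

For $T\ll\epsilon_F$ all three rates (\ref{rates}) equal $\Gamma$, so that
\begin{equation}
\sigma^{\rm wl}=-c\,\frac{e^2v_F}{\pi^2\alpha^2T}\,,\qquad
T_3\ll T\ll\epsilon_F\,.
\label{universal}
\end{equation}
Here $c=c(1)\simeq0.31$, with
\begin{equation}
c(r)=\int_0^\infty\!\!dy\,e^{-ry}
\left[1-\left(\frac{1+y-e^{-y}}{1+y+e^{-y}}\right)^{1/2}\right].
\label{c}
\end{equation}
The curvature determines where Eq.~(\ref{universal}) applies, but not the
value of the correction.

To reach lower temperatures, we must allow for partners that stay between the
two waves for a long time. Let $T\ll\epsilon_F$, and consider one flight to
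the right, with path 1 ahead. Put $I(t')=1$ if at time $t'$ the partner moves
to the right and lies between the paths, and $I(t')=0$ otherwise. Let $M$ be
the number of its reversals between the paths into the direction of flight,
minus the number out of it. By Eq.~(\ref{AB}), this flight gives
\[
N_A+N_B=I(t)-I(0)+M\,.
\]
A left-moving partner that passes a turning point is assigned in the same way
to the adjacent flight to the left. A partner contributes to two different
flights only if it reverses within a time $O(s+\eta t)$ of a prescribed
instant. This has probability $O(\gamma s+\eta)$, so the actions of the
flights add.

A partner leaves the strip between the paths by reversing or by drifting with
velocity $w-v$. Hence $\overline{\langle I(t)I(0)\rangle}=vC(t)/2$, where
\begin{align}
C(t)&=e^{-\gamma t}\;\overline{\max(s-|w-v|t/v,\,0)}\nonumber\\
&=e^{-\gamma t}\,\frac{Tt}{2\epsilon_F}
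\ln\left[1+\frac{\sinh^2(\epsilon_Fs/Tt)}{\cosh^2(\xi/2T)}\right].
\label{C}
\end{align}
Reversals occur at the rate $\gamma$, which gives
\begin{align*}
\overline{\langle[I(t)-I(0)]^2\rangle}&=v\,[s-C(t)]\,,\\
\overline{\langle M[I(t)-I(0)]\rangle}&=v\gamma\int_0^t\!dt'\,C(t')\,,\\
\overline{\langle M^2\rangle}&=v\gamma st-v\gamma^2\!\int_0^t\!dt'(t-t')C(t').
\end{align*}
The second line counts partners that enter by reversal and stay until the end,
or are present at the start and leave by reversal. The negative term in the
third line counts those that both enter and leave by reversal. Equation
(\ref{S0}) now yields
\begin{multline}
S_1(t)=\Gamma\Big\{s(1+\gamma t)-C(t)\\
+\gamma\int_0^t\!dt'\,[2-\gamma(t-t')]\,C(t')\Big\}.
\label{S1}
\end{multline}
Its limiting forms are
\begin{subequations}
\begin{align}
S_1&=\Gamma s\,(1+\gamma t), && s\ll\eta t,\label{la}\\
S_1&=4\Gamma s\,(1-e^{-\gamma t}), && \eta\ll\gamma s,\label{lb}\\
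S_1&=\Gamma(\eta+4\gamma s)\,t, && \eta t\ll s,\ \gamma t\ll1.\label{lc}
\end{align}
\end{subequations}
For the typical values $s\sim1/\Gamma$ and $t\sim1/\gamma$ we have
$\eta t/s\sim(T/T_2)^2$. Equation (\ref{la}) therefore confirms
Eq.~(\ref{markov}) for $T\gg T_2$. Equation (\ref{lc}) agrees with
Eq.~(\ref{compact}) at $t_a=s/2\ll t_b$, so the two families of loops have a
common range of validity.

To join them, choose $s_0$ with $1/\Gamma\ll s_0\ll\min(\tau_\phi,\tau_c)$. We
use Eq.~(\ref{thin}) for $s<s_0$, and Eqs.~(\ref{three}) and (\ref{compact})
for $t_a,t_b>s_0/2$. By Eqs.~(\ref{def}) and (\ref{kubo}), ${\cal L}$ is the
thermal average of $4\Gamma\delta\gamma/\gamma^2$. The thin loops contribute
$8\Gamma\int_0^{s_0}W\,ds$ to this quantity. With the action (\ref{compact}),
the whole quadrant $t_a,t_b>0$ would contribute
\[
\int_0^\infty\!dt_a\,\frac{4\gamma\,e^{-2\Gamma\eta t_a}}{\eta+8\gamma t_a}
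=\tfrac12e^zE_1(z)\,,
\]
where $E_1$ is the exponential integral and
\begin{equation}
z=\frac{\Gamma\eta^2}{4\gamma}=\frac\pi4\Big(\frac{T}{T_3}\Big)^3
\ln^2\Big(2\cosh\frac{\xi}{2T}\Big).
\end{equation}
From this we subtract the two strips $t_a<s_0/2$ and $t_b<s_0/2$, which
together give $\int_0^{s_0}4\gamma\,ds/(\eta+4\gamma s)$.

For $s\gg1/\Gamma$, the series (\ref{series}) is dominated by $n=1$ with the
action (\ref{lc}). Then $8\Gamma W$ equals the subtracted integrand up to
$O(1/\Gamma s^2)$, and $s_0$ can be sent to infinity. For all
$T_1\ll T\ll\epsilon_F$ we obtain
\begin{equation}
{\cal L}=\left\langle\frac{e^zE_1(z)}{2}+\!\int_0^\infty\!\!ds
\left[8\Gamma W-\frac{4\gamma}{\eta+4\gamma s}\right]\right\rangle_{\!\xi}.
\label{main2}
\end{equation}
Here $W$ is given by Eqs.~(\ref{G}), (\ref{W}), (\ref{C}), and (\ref{S1}), and
the average over $\xi$ has weight $-f'$. The errors of the matching are of
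order $1/\Gamma s_0$, $s_0/\tau_c$, and $(s_0/\tau_\phi)^2$, up to logarithms.
The additive error in ${\cal L}$ thus vanishes as $T_1/T\to0$ and
$T/\epsilon_F\to0$.

Equation (\ref{main2}) simplifies on both sides of $T_2$. For $T\gg T_2$, the
subtracted term is negligible at $s\lesssim1/\Gamma$, because
$\gamma/\eta\ll\Gamma$. At larger $s$ it cancels the tail of $W$. The integral
is then determined by Eq.~(\ref{la}), and
\begin{equation}
{\cal L}=4c+\tfrac12\langle e^zE_1(z)\rangle_\xi\,,\qquad
T_2\ll T\ll\epsilon_F\,.
\label{high}
\end{equation}
Between $T_2$ and $T_3$ this gives ${\cal L}\simeq\frac32\ln(T_3/T)$, which
decreases with $T$, in contrast to Eq.~(\ref{gmp}). Above $T_3$ it tends to
$4c$, in agreement with Eq.~(\ref{universal}).

For $T\ll T_2$ we use Eq.~(\ref{lb}). In the variables $y=4\Gamma s$ and
$x=1-e^{-\gamma t}$,
\begin{equation}
G=\int_0^1\!dx\,(1-x)^{-iq}e^{-yx}.
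\label{G0}
\end{equation}
The term $n=1$ of $W$ equals $\int_0^1dx\,(1-x)e^{-2yx}$. It contributes
$\ln(8\Gamma s_0)+\gamma_E-1$ to ${\cal L}$, where $\gamma_E$ is Euler's
constant. The compact loops contribute $\ln(\tau_\phi/s_0)-\gamma_E/2$. Adding
the terms $n\ge2$, we find
\begin{equation}
{\cal L}=\ln\frac{4\tau}{\tau_\phi}+\frac{\gamma_E}{2}-1-R\,,\qquad
T_1\ll T\ll T_2\,.
\label{low}
\end{equation}
The number $R$ is the convergent integral
\[
R=\int_0^\infty\!dy\int_{-\infty}^{\infty}\!\frac{dq}{\pi}\,
\frac{|G|^2\,({\rm Re}\,G-|G|^2)}{1-|G|^2}\,,
\]
with $G$ from Eq.~(\ref{G0}). Equation (\ref{low}) recovers Eq.~(\ref{gmp})
and supplies the constant under the logarithm. For a strictly linear spectrum
it holds at all $T\gg T_1$. The logarithms in Eqs.~(\ref{high}) and
(\ref{low}) meet at $T\sim T_2$, where ${\cal L}$ has its maximum
$\frac14\ln(\alpha^2\epsilon_F\tau)+O(1)$.

We add three remarks on the scope of these results.

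(i) {\it Nondegenerate electrons.} Suppose that the range of the interaction
is shorter than the electron wavelength, so that $\chi(q)=aq$ with a constant
length $a$. Let the disorder be white noise, so that $\gamma\propto1/v$. Then
$A=2ak$, $B=2ap$, and $\Gamma_1=\Gamma_2=2a^2k^2Tf_0/\pi$, where $f_0$ is the
occupation at the band bottom. For $T\gg\epsilon_F$, Eq.~(\ref{main1}) becomes
\begin{equation}
\sigma^{\rm wl}=-\frac{e^2}{a^2(2mT)^{3/2}}
\int_0^\infty\!dx\,e^{-x^2}c(r_x)\,,
\end{equation}
with $r_x=\Gamma_0/\Gamma_1=e^{-x^2}+\sqrt\pi\,x\,{\rm erf}\,x$ and
$x^2=\epsilon/T$. The correction is now independent of the electron density as
well as of the disorder. Our expansion fails for the slowest electrons,
$x\lesssim(\gamma/\Gamma)^{1/3}$. Their entire Drude conductivity, however, is
smaller than $|\sigma^{\rm wl}|$ by a factor $(\gamma/\Gamma)^{1/3}$.

(ii) {\it Finite frequency and other sources of dephasing.} At a frequency
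$\omega$, each loop acquires a factor $e^{i\omega t}$. For $\omega\tau_c\ll1$,
this adds $-i\omega/\gamma$ to $\lambda=1+\Gamma_2s$ in the result for
$\delta\gamma$. Similarly, collisions with large energy transfer and rate
$1/\tau_{\rm in}$ add $1/\gamma\tau_{\rm in}$. Observing
Eq.~(\ref{universal}) thus requires phonon and three-electron scattering to be
slower than impurity scattering.

(iii) {\it Spin and lattice.} The derivation needs a small scattering phase
for every thermally available partner. The phase diverges if two electrons
with equal velocities have a nonzero interaction amplitude. This happens for
opposite spins, and in a lattice band when states on both sides of an
inflection point are thermally active. Our results do not cover these cases,
nor strong interaction or $T\lesssim T_1$.

To summarize, we have obtained the leading WL correction for weakly
interacting spinless electrons, including its nonlogarithmic part, throughout
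the range $T\gg T_1$. It is given by Eq.~(\ref{main2}) for $T\ll\epsilon_F$
and by Eq.~(\ref{main1}) for $T\gg T_3$, and the two ranges overlap. Band
curvature suppresses compact interference loops but leaves thin loops of
arbitrary order in the disorder. As a result, WL in a single-channel wire
cannot be described by a single dephasing time.

\end{document}
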